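# Rigorous bounds and exact large-coordination limit for oxygen poisoning in the Ziff-Gulari-Barshad model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze epidemics in the Ziff-Gulari-Barshad (ZGB) model by means of exact drift inequalities. On the square lattice we prove that they die out exponentially fast for all $p<1/5$. For large coordination number $q$ we locate the oxygen-poisoning point $p_1$ analytically. On the Bethe lattice $qp_1=c_*+O(1/q)$, where $c_*\approx1.628$ is determined by a hypergeometric function, and the mean-field laws of directed percolation hold outside a window of relative width $O(1/q)$. On hypercubic lattices $qp_1\ge c_*-O(q^{-1/2})$, while above $c_*$ an epidemic can last for a time nearly exponential in $q$.

---

Continuous transitions into an absorbing state are generally expected to belong to the class of directed percolation (DP) [1]. A standard example is the oxygen poisoning of the ZGB surface-reaction model [2], which was assigned to this class by Grinstein et al. [3] and tested by Jensen et al. [4]. Voigt and Ziff [5] used epidemic simulations to obtain $p_1=0.387\,368\,2(15)$ and exponents matching those of DP. The DP exponents have since been refined [6], and simulations on random networks show the oxygen-poisoned phase shrinking as the connectivity grows [7].

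Much less has been proved, partly because the dynamics is not monotone. The rigorous work of Grannan and Swindle [8] and Durrett and Swindle [9], reviewed in [10], gives oxygen poisoning for sufficiently small $p$. We know of no published explicit range, and of no exact result for $p_1$ or its exponents on a lattice of large coordination number. Here we supply both. We do not improve the six-digit estimate of [5], and we report no simulations. The use of drift inequalities for poisoning follows [8,9,11], and the independence of branches is familiar from annihilation on trees [12]. The functionals constructed below appear to be new.

In the ZGB model, CO (A) and O$_2$ (B$_2$) obey

$$A+*\to A^*,\qquad B_2+2*\to 2B^*,\qquad A^*+B^*\to AB+2*, \tag{1}$$

where $*$ is a vacant site. A trial involves A with probability $p$. An adsorbed particle reacts at once with a randomly chosen neighbor of the other species, if there is one, so A and B are never adjacent. We take a bipartite lattice of coordination number $q$ and measure time in units of $1/p$. Each vacancy then receives an A at rate 1, and each adjacent pair of vacancies receives a B$_2$ at rate

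$$\mu=\frac{2(1-p)}{qp}. \tag{2}$$

Let $G$ be the graph formed by the vacancies, with $V$ vertices and $E$ edges, and let $N_A$ count the A's. A vacancy $x$ has $k_x$ vacant neighbors and $a_x$ A neighbors. There are three kinds of event.

- **(A1)** An A lands on a vacancy $x$ that has a B neighbor. A random B neighbor joins $G$, and $x$ remains in $G$.
- **(A2)** An A lands on a vacancy with no B neighbor. That site leaves $G$, and $N_A$ rises by one.
- **(B)** A dimer lands on an edge, and both endpoints leave $G$. Each endpoint that touches an A is then *reinserted* together with one of its A neighbors, and $N_A$ falls by one.

Reinsertions occur at total rate $\mu K$, where $K=\sum_{x:a_x\ge1}k_x$. If $\mathcal L$ is the generator, $M=V+2N_A$ obeys the usual mass balance

$$\mathcal LM=V-2\mu E. \tag{3}$$

An epidemic starts from one vacancy in an infinite B-covered lattice. Following [13], we consider its survival probability $P(t)$ and mean vacancy number $n(t)$, expected at $p_1$ to scale as $t^{-\delta}$ and $t^{\eta}$. Below, $c$ and $C$ are positive constants that may change from line to line, and $\asymp$ means equality up to such factors. We prove three statements, with $c_*$ defined in (12).

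**(I)** *If $p<1/(q+1)$, then $P(t)$ and $n(t)$ decay exponentially. On the square lattice with $p<1/5$, moreover, no translation-invariant steady state contains vacancies, and the mean poisoning time of an $L\times L$ torus ($L\ge4$ even) is $O(L^2)$.*

**(II)** *On the Bethe lattice with $q$ large, put $\Delta=qp-c_*$. Then $P(\infty)=0$ for $\Delta\le-C/q$ and $P(\infty)>0$ for $\Delta\ge C/q$. For $|\Delta|\le1/2$, with constants independent of $q$, $p$ and $t$,*

$$\begin{aligned}
&P(t)\asymp 1/t,\quad n(t)\asymp1 &&\text{if } 1\le t\le c/(|\Delta|+1/q),\\
&P(\infty)\asymp\Delta &&\text{if } \Delta\ge C/q,\\
&ce^{-C|\Delta|t}\le n(t)\le Ce^{-c|\Delta|t} &&\text{if } \Delta\le-C/q .
\end{aligned} \tag{4}$$

**(III)** *On $\mathbb Z^d$ with $q=2d$ large, $P(t)$ and $n(t)$ decay exponentially whenever $qp\le c_*-C/\sqrt q$. If instead $qp$ is fixed in $(c_*,4)$, then $P(t)\ge c/\ln q$ for all $t\le\exp(cq/\ln^2q)$, with $c$ depending only on $qp$.*

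We use the following extinction criterion. Suppose that $F\ge0$ has bounded jumps and that, for some $\epsilon>0$,

$$\mathcal LF\le-\epsilon(V+\mu E). \tag{5}$$

Since $V+\mu E$ is the total event rate, each event lowers $F$ by at least $\epsilon$ on average. For small $\theta>0$, each event therefore multiplies $e^{\theta F}$ by a factor whose mean is bounded below 1, and the total number of events has an exponential tail. Events occur at rate at least 1 until poisoning, and each creates at most two vacancies. Hence $P(t)$ and $n(t)$ decay exponentially.

To prove (I), fix a maximum matching of $G$, that is, a largest set of disjoint edges. Let $m$ be its size and put

$$Y=V-m+N_A .$$

An A landing on an unmatched vacancy cannot raise $Y$. In case (A1) the new vertex can be matched to that vacancy, and in case (A2) the matching is untouched. An A landing on one of the $2m$ matched vacancies raises $Y$ by at most 1.

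Deleting the endpoints of one of the $m$ matching edges lowers $Y$ by at least 1. Deleting those of any other edge destroys at most two matching edges, so it cannot raise $Y$. A reinsertion adds two vertices, allows one more matching edge and removes an A, so it cannot raise $Y$ either. Thus

$$\mathcal LY\le(2-\mu)\,m. \tag{6}$$

The condition $p<1/(q+1)$ is $\mu>2$. Every edge meets a matched vertex, so $E\le2qm$. By (3) and (6), $F=Y-\epsilon M$ satisfies (5) with $\epsilon=(\mu-2)/(6q\mu)$, and $F\ge0$ because $Y\ge M/2$. This proves the exponential decay.

On the torus $F\le L^2$, so the mean number of events, and with it the mean poisoning time, is at most $L^2/\epsilon$. For a translation-invariant steady state with vacancy density $\rho_v$, evaluate $F$ on the part of the configuration inside an $L\times L$ box. Boundary events contribute $O(L)$ to the drift, so $0=\langle\mathcal LF\rangle\le-\epsilon\rho_vL^2+O(L)$. Hence $\rho_v=0$, which completes (I).

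To locate the transition for large $q$, we introduce a *free process* on finite graphs, with generator $\mathcal L_0$. Each vertex sprouts a new leaf at rate 1, and each edge fires at rate $\mu$, deleting both its endpoints. From now on $1/2\le\mu\le2$ unless stated otherwise, and constants are uniform in this range.

Let $S(t)$ be the survival probability of a vertex that starts alone. A new leaf evolves like such a vertex until the edge to its parent fires. It therefore attacks its parent at age $r$ with probability density $\mu e^{-\mu r}S(r)$. Since leaves arrive as a Poisson process, so do their attacks, with an intensity $\gamma(t)$ given by

$$\gamma'=\mu e^{-\mu t}S,\qquad S'=-\gamma S,\qquad \gamma(0)=0,\quad S(0)=1. \tag{7}$$

The surviving *original* vertices thus form a Markov process $G_t$, in which edges fire at rate $\mu$ and each vertex is killed independently at rate $\gamma(t)$.

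Put $s_x(t)=\Pr(x\in G_t)$ and $n_G=\sum_xs_x$. A leaf attached to $x$ at time 0 survives with probability $S(t)[1-\int_0^t\mu e^{-\mu r}s_x(r)dr]$. The backward equation for the original vertices, plus this contribution from new leaves, gives

$$\mathcal L_0n_G(t)=n_G'(t)+S(t)\Big[V-\int_0^t\mu e^{-\mu r}n_G(r)\,dr\Big].$$

For a bounded Lipschitz weight $\phi\ge0$, define $h(G)=\int_0^\infty\phi\,n_G\,dt$ and $\Psi(t)=\int_t^\infty S\phi\,dr$. Integration by parts yields

$$\mathcal L_0h=[\Psi(0)-\phi(0)]V-\int_0^\infty[\phi'+\mu e^{-\mu t}\Psi]\,n_G\,dt. \tag{8}$$

We choose $\phi$ so that the last bracket vanishes. Since $\phi=-\Psi'/S$, this means $\Psi''+\gamma\Psi'-\gamma'\Psi=0$.

These equations can be solved exactly. Put $\kappa=\sqrt{\mu^2+2\mu}$ and $\sigma=1-\mu/\kappa$. Equation (7) has the first integral $(\mu+\gamma)^2+2\gamma'=\kappa^2$. Writing $\gamma=\kappa(\sigma-2\xi)$, we find $\xi'=-\kappa\xi(1-\xi)$ with $\xi(0)=\sigma/2$, and

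$$\xi(1-\xi)\Psi_{\xi\xi}+(1-\sigma)\Psi_\xi-2\Psi=0 .$$

The solution vanishing as $t\to\infty$ is $\Psi\propto\xi^\sigma f(\xi)$, where

$$f(\xi)={}_2F_1\Big(\sigma-\tfrac12+\tfrac{i\sqrt7}2,\ \sigma-\tfrac12-\tfrac{i\sqrt7}2;\ 1+\sigma;\ \xi\Big)=\sum_{n\ge0}c_n\xi^n. \tag{9}$$

Here $c_0=1$ and $(n+1)c_{n+1}=r_nc_n$, with $r_n=n+\sigma-2+4/(n+\sigma+1)\ge1$. All coefficients are positive, so $\phi$ is positive, and it is decreasing by construction. We normalize by $\Psi(0)=1$, so that a lone vertex has $h=1$. With $\rho=f'(\sigma/2)/f(\sigma/2)$, equation (8) becomes the following identity, valid on every finite graph:

$$\mathcal L_0h=DV,\qquad D=1-(1-\sigma)(1+\rho/2). \tag{10}$$

The function $D$ is strictly monotone. In our range $0.29<\sigma<0.56$. The recursion gives $\rho\ge1$ and $c_n\le c_2<0.8$ for $n\ge2$, so $f''(\sigma/2)<1.6/0.72^3<4.3$. Every term of $f(\sigma/2)$ is nondecreasing in $\sigma$. Also $r_0$ decreases with $\sigma$, and $d\ln r_n/d\sigma\le1$. The term $nc_n(\sigma/2)^{n-1}$ therefore has logarithmic derivative at most $(n-1)(1+1/\sigma)$. Consequently

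$$\frac{d\rho}{d\sigma}\le\frac{1+\sigma}2f''(\sigma/2)<3.4,\qquad \frac{dD}{d\sigma}>1.5-0.355\times3.4>0. \tag{11}$$

Ten terms of (9) give $(f,f')=(1.27183,\,1.58007)$ at $\sigma=0.3830$ and $(1.27194,\,1.58001)$ at $\sigma=0.3832$, both evaluated at $\xi=\sigma/2$. So $D$ changes sign between these values. Its unique zero $\sigma_c$ solves $(1-\sigma)\rho=2\sigma$ and corresponds to $\mu_c\approx1.228$. We define

$$c_*=\frac2{\mu_c}=\frac1{(1-\sigma_c)^2}-1,\qquad 1.626<c_*<1.629. \tag{12}$$

By (11), $D/(\mu_c-\mu)\asymp1$. Note also that $qp=2/\mu+O(1/q)$.

Three properties of $h$ allow us to return to the lattice. Let $h_r(G)$ be the mean of $\int_r^\infty\phi\,|G_t|\,dt$ given $G_r=G$, so that $h=h_0$. For a lone vertex it equals $I(r)=\Psi(r)/S(r)$.

First, let $G+y$ be obtained by adding a vertex with any set of neighbors. Run the processes from $G$ and $G+y$ with the same clocks. They always differ by at most one vertex, since a firing edge only passes the discrepancy to a neighbor. The discrepancy is killed at rate $\gamma$. Hence

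$$|h_r(G+y)-h_r(G)|\le I(r),\qquad I(0)=1. \tag{13}$$

Second, $Se^{-\mu k_xt}\le s_x\le S$. Summing over $x$ and using convexity gives

$$cV^2/(V+2E)\le h\le V. \tag{14}$$

Third, let $g_x$ be the change in $h$ when a leaf is attached to $x$. If $y$ has neighbors $w_1,\dots,w_j$, then

$$h(G+y)-h(G)\le\frac1j\sum_{i=1}^jg_{w_i}. \tag{15}$$

To see this, compare $G+y$ with $G$ plus an isolated vertex. The two evolutions agree until an edge $yw$ fires at some time $r$. That firing costs

$$Z_w(r)=\mathbf 1(w\in G_r)\,[I(r)+h_r(G_r)-h_r(G_r-w)],$$

which lies between $0$ and $2I(r)$ by (13). Put $\ell_w(r)=S(r)\langle Z_w(r)\rangle$. Keeping only the case in which no other clock on an edge of $y$ has rung earlier, we obtain

$$h(G+y)-h(G)\le1-\sum_i\int_0^\infty\mu e^{-j\mu r}\ell_{w_i}(r)\,dr, \tag{16}$$

with equality for $j=1$.

While $w$ is present, the three terms of $Z_w$ have the following drifts. The first has drift $-\phi-\mu k_wI$, and $h_r(G_r)$ has drift $-\phi|G_r|$. The drift of $h_r(G_r-w)$ is

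$$-\phi(|G_r|-1)+\mu\sum_{v\sim w}[h_r(G_r-w-v)-h_r(G_r-w)]\ \ge\ -\phi(|G_r|-1)-\mu k_wI .$$

So $Z_w$ has drift at most $-2\phi$, and $\ell_w$ is nonincreasing. It follows that $\int j\mu e^{-j\mu r}\ell_w\,dr\ge\int\mu e^{-\mu r}\ell_w\,dr=1-g_w$, and (16) implies (15).

We note one further consequence. We have $\ell_x\le2\Psi s_x$, with equality for an isolated vertex, for which $g_x=D$. Thus

$$\sum_x(g_x-D)\ge2\int_0^\infty\mu e^{-\mu r}\Psi\,(VS-n_G)\,dr. \tag{17}$$

We now prove (II). On the Bethe lattice the non-B sites span a forest, and each A has $q$ non-B neighbors. Hence

$$E\le V,\qquad N_A\le\frac{2V}{q-2},\qquad \sum_x(k_x+a_x)\le4V .$$

The B sites with at least two vacant neighbors, together with the vacancies, also span a forest. There are therefore at most $2V$ bonds between these two sets.

A vacancy empties each of its B neighbors at rate at least $1/q$. It follows that A events other than the attachment of a leaf have total rate at most $6V/q$, and that (A2) events have rate at most $4V/q$. By (10) and (13),

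$$|\mathcal Lh-DV|\le12V/q+2\mu K,\qquad \mathcal LN_A\le4V/q-\mu K .$$

Thus $F_\pm=h\pm2N_A$ satisfy

$$\mathcal LF_+\le(D+20/q)V,\qquad \mathcal LF_-\ge(D-20/q)V. \tag{18}$$

For large $q$, (14) gives $F_\pm\asymp V$. The jumps of $F_\pm$ are bounded, and the total event rate is at most $3V$.

Integrating (18) gives the bounds on $n(t)$ in (4), and extinction for $D<-20/q$. If $D\ge40/q$, then $e^{-cDF_-}$ is a supermartingale, so $P(\infty)\ge1-e^{-cD}$. The range $\mu>2$ is covered by (I). For $\mu<1/2$, (3) gives $\mathcal LM\ge(1-2\mu)V$, and the same supermartingale argument gives survival. This locates the transition.

Put $\omega=|D|+1/q\asymp|\Delta|+1/q$. We have $\mathcal LF_+^2\le C\omega F_+^2+CF_+$, so $\langle F_+^2\rangle\le Ct$ for $1\le t\le c/\omega$. The Cauchy-Schwarz inequality then gives $P(t)\ge c/t$.

The matching upper bound requires control of the fluctuations. Let $\tilde h$ be built from the weight $\tilde\phi=(1/4-t)_+$. On a lone vertex,

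$$\mathcal L_0\tilde h=\int\tilde\phi\,S\,(1-2\gamma)\,dt\ge c,$$

because $\gamma\le\mu t$. On a general graph, (8) and (17) then give $\mathcal L_0\tilde h\ge cV-C\sum_x(g_x-D)$. For small $\omega$ this implies $\mathcal L_0\tilde h\ge cV-C\sum_xg_x^2$.

The function $\tilde h$ is also 1-Lipschitz, so $\tilde F=\tilde h-2N_A$ obeys $\mathcal L\tilde F\ge\mathcal L_0\tilde h-20V/q$, as in (18). Let $\Gamma$ be the sum over events of the rate times the squared jump of $F_+$. Then $\Gamma\ge\sum_xg_x^2-6V/q$. For a small constant $\beta>0$ and small $\omega$, we conclude that $\beta\mathcal L\tilde F+\Gamma/4\ge cV$.

Put $W=\theta F_+-\beta\theta^2\tilde F$, and use $e^{-u}\ge1-u+u^2/3$ for $|u|\le1$. For a small constant $\theta_1$ we get

$$\mathcal Le^{-W}\ge c\theta^2Ve^{-W}\qquad(C\omega\le\theta\le\theta_1). \tag{19}$$

In this range $W\asymp\theta V$ and $|\partial_\theta W|\le3V$. Let $\theta$ vary with the time $s\le t$ as $[\theta_1^{-1}+c(t-s)]^{-1}$. For $1\le t\le c/\omega$, (19) makes $e^{-W}$ a submartingale. Therefore

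$$cP(t)\le\langle1-e^{-W(t)}\rangle\le W(0)\le C/t .$$

Taking $t=c/\omega$ gives $P(\infty)\le C\omega$, a bound that is trivial when $\omega$ is not small. This completes (II).

On hypercubic lattices, loops are no longer rare in every configuration, and we use (15) in place of the counting argument. For the first part of (III) it suffices, by (I), to take $1.2\le\mu\le2$.

Split the A events at $x$ into a regular part, which empties each B neighbor at rate $1/q$, and a remainder of rate $(k_x+a_x)/q$. Summing (15) over the B sites shows that the regular part contributes at most $\sum_x[1-(k_x+a_x)/q]\,g_x$ to $\mathcal Lh$. A remainder event changes $h$ by at most $g_x+2$. If $a_x=q$, it changes $h$ by $-1\le g_x$.

Fix a small $\epsilon>0$ and put $\psi_x=(a_x/q-\epsilon)_+$. Let $\Sigma$ be the sum of $\psi_x$ over vacancies with $k_x=0$ and $a_x<q$. The other vacancies with $a_x<q$ contribute at most $K$ to $\sum a_x/q$, and each reinsertion adds at most 2 to $h$. Hence

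$$\mathcal Lh\le(D+2\epsilon)V+4E/q+2\Sigma+6K. \tag{20}$$

To absorb $\Sigma$, let $J$ be the maximum of $\sum\psi_x$ over families of disjoint ordered pairs $(x,y)$ of adjacent vacancies, all with $\psi_x>0$. An optimal family has at most $K$ pairs, and $J\le\sum_xa_x/q\le N_A$. The events affect $J$ as follows.

- An (A1) event never lowers $J$. At an isolated $x$ it raises $J$ by at least $\psi_x$.
- An (A2) event lowers $J$ by at most 1, and only at one of at most $2K$ paired sites.
- A dimer event with a reinsertion lowers $J$ by at most 3, since removing an A lowers at most $q$ weights by $1/q$. Such events have rate at most $\mu K$.
- Any other dimer event can lower $J$ only by deleting a second member $y$ with $a_y=0$, at a cost of at most 1 for each such member.

In the last case, let $(x,y)$ be the pair. For each A at a site $x+e$, the site $y+e$ touches that A, so it is not B. It is not A either, since $a_y=0$. Thus $y$ has more than $\epsilon q$ vacant neighbors that touch an A. There are at most $K/(\epsilon q)$ such sites $y$, and each is deleted at rate at most $\mu q$. Altogether,

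$$\mathcal LJ\ge\Sigma-CK/\epsilon. \tag{21}$$

To absorb $K$, put $\lambda=0.9$, $w_x=\lambda^{q-a_x}$ and $H=N_A+\sum_{x\in G}w_x$. Consider a vacancy with $a_x\ge1$.

- An (A2) event at $x$ adds $1-\lambda^{k_x}\le k_x(1-\lambda)$ to $H$.
- The (A2) events at its neighbors raise $w_x$ at a mean rate of at most $k_xw_x(1-\lambda)/\lambda$.
- A reinsertion at $x$, of rate $\mu k_x$, replaces an A by a vacancy of weight at most $\lambda$ and multiplies $w_x$ by $\lambda$. It lowers $H$ by at least $(1-\lambda)(1+w_x)$.

Since $\mu\lambda>1$, the net drift is at most $-(\mu-1)(1-\lambda)k_x\le-k_x/50$. A vacancy with $a_x=0$ contributes at most $\mathbf 1(k_x=q)+k_x\lambda^q$, and each (A1) event adds $\lambda^q$. Hence

$$\mathcal LH\le-K/50+C(V+E)/q. \tag{22}$$

Now take $F=h+\epsilon M-2J+(C_1/\epsilon)H$, with $C_1$ large enough to cancel the terms in $K$. Then $F\ge0$, and (3) and (20)–(22) give

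$$\mathcal LF\le(D+3\epsilon)V-2\mu\epsilon E+\frac{C_2(V+E)}{\epsilon q}.$$

With $\epsilon=\sqrt{C_2/q}$, we obtain $\mathcal LF\le-\epsilon(V+E)$ whenever $D\le-5\epsilon$. The criterion (5) then gives exponential decay for $qp\le c_*-C/\sqrt q$.

For the second part of (III), $D$ is bounded below by a positive constant. Suppose $V\le Dq/12$. No A is present, since a nonempty finite set of A's has at least $q$ vacant neighbors. Two sites share at most two neighbors, so A events other than leaf attachments have rate at most $3V^2/q$. Thus $\mathcal Lh\ge DV/2$.

Any $V$ vertices of a hypercube span at most $\frac12V\log_2V$ edges [14]. The edges of $\mathbb Z^d$ split into two families of disjoint hypercubes, so $E\le V\log_2V$ in every configuration. With $\theta=c/\ln q$ it follows that $\mathcal Le^{-\theta h}\le0$ when $V\le Dq/12$. For larger $V$, (14) gives $h\ge cV/\ln V$, and so

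$$\mathcal Le^{-\theta h}\le CqVe^{-\theta h}\le e^{-cq/\ln^2q}.$$

Therefore $1-P(t)\le\langle e^{-\theta h}\rangle\le e^{-\theta}+te^{-cq/\ln^2q}$, which completes (III).

In conclusion, we have proved $p_1\ge1/5$ for the original square-lattice model, and $p_1\ge1/(q+1)$ on every regular bipartite lattice. The oxygen-poisoned phase thus shrinks with connectivity, as seen in [7], but on these lattices it never disappears. The constant $c_*\approx1.628$ plays the role that the limit $2d\lambda_c\to1$ plays for the contact process [15]. It is exact on the Bethe lattice, where (4) establishes the mean-field DP behavior $\delta=1$, $\eta=0$ and $\beta'=\nu_\parallel=1$ outside a window that closes as $1/q$. We have not proved the exponents inside that window, survival for infinite time just above $c_*$ on $\mathbb Z^d$, or DP universality in two dimensions.

---

[1] H. K. Janssen, Z. Phys. B **42**, 151 (1981); P. Grassberger, Z. Phys. B **47**, 365 (1982).

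[2] R. M. Ziff, E. Gulari, and Y. Barshad, Phys. Rev. Lett. **56**, 2553 (1986).

[3] G. Grinstein, Z.-W. Lai, and D. A. Browne, Phys. Rev. A **40**, 4820 (1989).

[4] I. Jensen, H. C. Fogedby, and R. Dickman, Phys. Rev. A **41**, 3411 (1990).

[5] C. A. Voigt and R. M. Ziff, arXiv:cond-mat/9710211.

[6] J. Wang, Z. Zhou, Q. Liu, T. M. Garoni, and Y. Deng, arXiv:1201.3006.

[7] E. B. Vilela, H. A. Fernandes, F. L. P. Costa, and P. F. Gomes, arXiv:2003.10493.

[8] E. Grannan and G. Swindle, J. Stat. Phys. **61**, 1085 (1990).

[9] R. Durrett and G. Swindle, Probab. Theory Relat. Fields **98**, 489 (1994).

[10] R. Durrett, Ann. Appl. Probab. **19**, 477 (2009).

[11] J. E. Steif and A. Sudbury, Electron. Commun. Probab. **11**, 168 (2006).

[12] S. N. Majumdar and V. Privman, arXiv:cond-mat/9305030.

[13] P. Grassberger and A. de la Torre, Ann. Phys. (N.Y.) **122**, 373 (1979).

[14] L. H. Harper, J. Soc. Ind. Appl. Math. **12**, 131 (1964); S. Hart, Discrete Math. **14**, 157 (1976).

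[15] R. Holley and T. M. Liggett, Z. Wahrsch. Verw. Gebiete **55**, 165 (1981).
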